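# Bounds on the power function pass through a strongly compact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be strongly compact. Z. You recently answered a question of Woodin by proving that GCH below $\kappa$ implies GCH. We show that much weaker bounds on the power function also pass from below $\kappa$ to every cardinal above it. This holds for $2^\alpha<\alpha^{+\beta}$ with any fixed $\beta<\kappa$, and for $2^\alpha<\aleph_{\alpha^+}$. It also holds for the statements "there is no weakly inaccessible cardinal in $(\alpha,2^\alpha]$" and "there is no weakly Mahlo cardinal in $(\alpha,2^\alpha]$". The proofs rest on a no-holes theorem and a covering theorem for the true cofinalities of the regular cardinals of a well-founded ultrapower.

## 1. Introduction

A central problem of set theory is to find all the rules governing the power function [5]. Forcing shows that there is much freedom below a large cardinal $\kappa$. One can have $2^\alpha=\alpha^{+n}$ everywhere (Merimovich [13]). One can also have different gaps on different stationary sets (Gitik–Merimovich [7], Gitik–Jirattikansakul [6]). In the other direction, the theorems of Scott, Silver [15] and Galvin–Hajnal [4] show that bounds below certain cardinals give bounds at those cardinals.

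We ask what a pattern below $\kappa$ forces *above* $\kappa$. If $\kappa$ is merely measurable, then $2^{\kappa^+}$ can be made arbitrarily large without changing $V_{\kappa+1}$. If $\kappa$ is supercompact, bounds transfer by $\Sigma_2$-reflection. A strongly compact cardinal need not have this reflection, since it can be the least measurable cardinal [11].

The best previous results for a strongly compact $\kappa$ are the following.

* Solovay [16] proved that the Singular Cardinal Hypothesis holds above $\kappa$.
* You [17] proved that GCH below $\kappa$ implies GCH. This answered a long-standing question of Woodin.

Apter [2] had shown that Woodin's question has a negative answer without the Axiom of Choice. See [3] for forcing results about the power function at and above strongly compact cardinals.

Our main theorem is as follows.

**Theorem A.** *Let $\kappa$ be strongly compact, and let $F$ be one of these functions:*

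1. *$F(\alpha)=\alpha^{+\beta}$, for a fixed ordinal $\beta<\kappa$;*
2. *$F(\alpha)=\aleph_{\alpha^+}$;*
3. *$F(\alpha)$ is the least weakly inaccessible cardinal above $\alpha$;*
4. *$F(\alpha)$ is the least weakly Mahlo cardinal above $\alpha$.*

*In (3) and (4), put $F(\alpha)=\infty$ if there is no such cardinal. If $2^\alpha<F(\alpha)$ for all sufficiently large regular $\alpha<\kappa$, then $2^\lambda<F(\lambda)$ for every cardinal $\lambda\ge\kappa$.*

You's theorem is the case $\beta=2$ of (1). To my knowledge the other cases are new, beginning with the bound $2^\alpha\le\alpha^{++}$. The finite-gap bounds are sharp, since $2^\alpha=\alpha^{+n}$ can hold at all regular $\alpha$ in the presence of a supercompact cardinal [12].

Theorem A comes from a local theorem about arbitrary well-founded ultrapowers. Cardinalities and cofinalities are computed in $V$ unless marked with $M$. We write $\mathfrak d_\lambda$ for the least size of a family of functions $\lambda\to\lambda$ that is cofinal under eventual domination.

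**Theorem B.** *Let $j:V\to M$ be the ultrapower by a countably complete ultrafilter. Let $\lambda$ be regular and put $\delta=\operatorname{cf}^M(\sup j[\lambda])$.*

1. *For every ordinal $\gamma$, $\operatorname{cf}\big((\delta^{+\gamma})^M\big)\le\lambda^{+\gamma}$.*
2. *If $M\models 2^\delta=\delta^{+\gamma}$, then $2^\lambda\le\max(2^{<\lambda},\lambda^{+\gamma})$. If $M\models\mathfrak d_\delta=\delta^{+\gamma}$, then $\mathfrak d_\lambda\le\lambda^{+\gamma}$.*
3. *Suppose $\mu^{<\lambda}=\mu$ for all regular $\mu>2^{<\lambda}$. Then there is an increasing continuous map from the limit cardinals in $(2^{<\lambda},2^\lambda]$ to the limit cardinals of $M$ in $(\delta,(2^\delta)^M]$. It sends fixed points of the $\aleph$-function, weakly inaccessible cardinals and weakly Mahlo cardinals to cardinals with the same property in $M$.*

**Corollary C.**

1. *Let $\kappa$ be strongly compact and $\beta<\kappa$. If $\mathfrak d_\alpha<\alpha^{+\beta}$ for all sufficiently large regular $\alpha<\kappa$, then $\mathfrak d_\lambda<\lambda^{+\beta}$ for all regular $\lambda\ge\kappa$.*
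2. *Suppose the regular cardinal $\lambda$ carries a uniform countably complete ultrafilter, and let $n<\omega$. If $2^\alpha\le\alpha^{+n}$ for all infinite $\alpha<\lambda$, then $2^\lambda\le\lambda^{+n}$.*

**The method.** The difficulty is that $M$ need not contain $\mathcal P(\lambda)$, and the ordinal $\delta$ may be far larger than $2^\lambda$.

A counting argument in the style of Silver's theorem (Lemma 4.1) suffices for GCH, and no novelty is claimed for that case. For a gap $n$, counting gives only $2^\lambda\le(2^{<\lambda})^{+n}$, and the losses accumulate from one cardinal to the next. It does not give (2)–(4) of Theorem A.

The new ingredients are Theorem 3.1, Lemma 5.1 and Theorem 5.2. The recursion in Theorem 3.1 is modelled on Shelah's constructions of exact upper bounds in pcf theory [14, 1].

## 2. Preliminaries

All regular cardinals are infinite.

### 2.1 Solovay's theorem

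We use two standard consequences of Solovay's theorem; see [9, Theorems 5.22 and 20.8]. Let $\kappa$ be strongly compact.

**(S1)** Let $\lambda>\kappa$ be singular. If $2^\alpha$ is eventually constant for $\alpha<\lambda$, then $2^\lambda$ is that constant value. Otherwise $2^{<\lambda}$ is a limit cardinal of cofinality $\operatorname{cf}\lambda$, and $2^\lambda=(2^{<\lambda})^+$.

**(S2)** If $\lambda\ge\kappa$ and $\mu>2^{<\lambda}$ are regular, then $\mu^{<\lambda}=\mu$.

### 2.2 The cardinals $\delta_\lambda$

Throughout, $j:V\to M$ is the ultrapower by a countably complete ultrafilter on a set $J$, with $M$ transitive, and $s=[\mathrm{id}]$. For regular $\lambda$ put
$$\eta_\lambda=\sup j[\lambda],\qquad \delta_\lambda=\operatorname{cf}^M(\eta_\lambda).$$
Then $\delta_\lambda$ is $M$-regular and $\operatorname{cf}\delta_\lambda=\lambda$. The next lemma is a form of Ketonen's covering theorem [10].

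**Lemma 2.1.** *There is $\sigma_\lambda\in M$ of order type $\delta_\lambda$ with $j[\lambda]\subseteq\sigma_\lambda\subseteq\eta_\lambda$.*

*Proof.* Let $C\in M$ be cofinal in $\eta_\lambda$ of order type $\delta_\lambda$. Choose an increasing sequence $\langle\xi_k:k<\lambda\rangle$ in $\lambda$ such that $C$ meets every interval $[j(\xi_k),j(\xi_{k+1}))$. Let $\xi^*$ be the image of this sequence under $j$, and put
$$\sigma_\lambda=\{x<\eta_\lambda: C\cap[\xi^*_x,\xi^*_{x+1})\ne\emptyset\}.$$
This set contains $j[\lambda]$, so its order type is at least $\delta_\lambda$. The map $x\mapsto\min(C\setminus\xi^*_x)$ is strictly increasing from $\sigma_\lambda$ into $C$, so the order type is exactly $\delta_\lambda$. ∎

If $\alpha<\lambda$ are regular, then $\sigma_\lambda\cap\eta_\alpha$ is cofinal in $\eta_\alpha$ and is a proper initial segment of $\sigma_\lambda$. Hence $\delta_\alpha<\delta_\lambda$. For singular $\lambda$ put
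$$\delta_\lambda=\sup\{\delta_\alpha:\alpha<\lambda\text{ regular}\}.$$
This is an $M$-cardinal of cofinality $\operatorname{cf}\lambda$.

When a regular $\lambda$ is fixed, we drop the subscripts. We call a set **small** if it belongs to $M$ and has $M$-cardinality less than $\delta$. Since $\operatorname{cf}\delta=\lambda$, we have:

$$\text{every set in $M$ of $M$-cardinality at most $\delta$ is a union of $\lambda$ small sets.}\tag{2.1}$$

### 2.3 Extending sequences

Fix a regular $\lambda$. For each ordinal $\xi$ fix $f_\xi:J\to\mathrm{Ord}$ with $j(f_\xi)(s)=\xi$. Each argument uses only a set of ordinals, so no global choice is needed.

Let $z=\langle z_k:k<i\rangle$ be a sequence of ordinals with $i\le\lambda$. It need not belong to $M$. Define $\hat z:\sigma\cap j(i)\to\mathrm{Ord}$ by
$$\hat z(x)=j(\langle f_{z_k}:k<i\rangle)(x)(s).$$
Then $\hat z\in M$, and the following hold.

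* $\hat z(j(k))=z_k$ for all $k<i$.
* $\widehat{z\restriction k}=\hat z\restriction j(k)$ for all $k<i$.
* $\operatorname{ran}\hat z$ has $M$-cardinality at most $\delta$, and it is small if $i<\lambda$.

### 2.4 Fine ultrafilters

Suppose $\kappa$ is strongly compact, $\lambda\ge\kappa$, and $j$ comes from a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\lambda)$. Then $j$ has critical point $\kappa$, and $M$ is closed under $\kappa$-sequences. Also $j[\lambda]\subseteq s$ and $|s|^M<j(\kappa)$. Consequently
$$\kappa\le\delta_\alpha\le|s|^M<j(\kappa)\quad\text{for every cardinal }\alpha\in[\kappa,\lambda].\tag{2.2}$$
By elementarity, each hypothesis in Theorem A or Corollary C(1) holds in $M$ at every $M$-regular cardinal in $[\kappa,j(\kappa))$.

## 3. True cofinalities have no holes

**Theorem 3.1.** *Let $\mu$ be regular, and let $\rho$ be an $M$-regular cardinal with $\operatorname{cf}\rho>\mu$. Let $R$ be a nonempty set of regular cardinals below $\mu$ such that $\delta_\lambda<\rho$ for all $\lambda\in R$. Then there is an $M$-regular $\rho'<\rho$ such that $\operatorname{cf}\rho'=\mu$ and $\rho'>\delta_\lambda$ for all $\lambda\in R$.*

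*Proof.* Let $S=\{a<\mu:\operatorname{cf}a\in R\}$. For $a\in S$ fix an increasing cofinal map $c_a:\operatorname{cf}a\to a$.

We construct an increasing sequence $\langle\zeta_b:b<\mu\rangle$ in $\rho$. Write $z^a=\langle\zeta_{c_a(k)}:k<\operatorname{cf}a\rangle$. Extensions of $z^a$ and of its initial segments are taken with respect to $\lambda=\operatorname{cf}a$.

At stage $b$, choose $\zeta_b<\rho$ above all earlier terms and such that
$$\zeta_b>\sup\big(\rho\cap\operatorname{ran}\widehat{z^a\restriction i}\big)\quad\text{whenever $a\in S$ and }c_a(i)=b.\tag{3.1}$$
Here $z^a\restriction i$ has already been defined. Each supremum in (3.1) is below $\rho$, because $\rho$ is $M$-regular and exceeds $\delta_{\operatorname{cf}a}$. There are at most $\mu$ requirements and $\operatorname{cf}\rho>\mu$, so the choice is possible.

For limit $a\le\mu$ put $\theta_a=\sup_{b<a}\zeta_b$.

*Claim. If $a\in S$ and $\lambda=\operatorname{cf}a$, then $\operatorname{cf}^M(\theta_a)=\delta_\lambda$.*

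For $x\in\sigma_\lambda$ let $h(x)=\sup\big(\rho\cap\operatorname{ran}(\widehat{z^a}\restriction x)\big)$. The function $h$ belongs to $M$ and is nondecreasing. For $i<\lambda$, (3.1) and the properties of extensions give
$$h(j(i))<\zeta_{c_a(i)}\le h(j(i+1)).$$
Since $j[\lambda]$ is cofinal in $\sigma_\lambda$, the function $h$ maps $\sigma_\lambda$ cofinally into $\theta_a$. The order type of $\sigma_\lambda$ is the $M$-regular cardinal $\delta_\lambda$. The claim follows.

Now $\theta_\mu<\rho$. Let $\rho'=\operatorname{cf}^M(\theta_\mu)$, so that $\rho'<\rho$ and $\operatorname{cf}\rho'=\mu$. Take a club $E\subseteq\theta_\mu$ in $M$ of order type $\rho'$. For club many $a<\mu$, the ordinal $\theta_a$ is a limit point of $E$. Given $\lambda\in R$, choose such an $a$ of cofinality $\lambda$. Then
$$\delta_\lambda=\operatorname{cf}^M(\theta_a)\le\operatorname{ot}(E\cap\theta_a)<\rho'.\qquad∎$$

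The following corollary includes Theorem B(1).

**Corollary 3.2.** *For every infinite cardinal $\lambda$, regular or singular, and every ordinal $\gamma$,*
$$\operatorname{cf}\big((\delta_\lambda^{+\gamma})^M\big)\le\lambda^{+\gamma}.$$

*Proof.* We use induction on $\gamma$. The case $\gamma=0$ was noted in §2.2. For limit $\gamma$, the cofinality is at most $|\gamma|\le\lambda^{+\gamma}$.

Let $\gamma=\varepsilon+1$, $\rho=(\delta_\lambda^{+\gamma})^M$ and $\mu=\lambda^{+\gamma}$. Suppose $\operatorname{cf}\rho>\mu$. Apply Theorem 3.1 with $R$ the set of regular cardinals $\le\lambda$. We obtain an $M$-cardinal $\rho'\in[\delta_\lambda,\rho)$ of cofinality $\mu$. But the induction hypothesis gives $\operatorname{cf}\rho'\le\lambda^{+\varepsilon}<\mu$. ∎

## 4. Bounded gaps

Fix a regular $\lambda$. The **trace** of $A\subseteq\lambda$ is
$$t(A)=j(A)\cap\sigma\in\mathcal P(\sigma)^M.$$
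The map $t$ is injective because $j[\lambda]\subseteq\sigma$.

**Lemma 4.1.**

1. *A small set contains at most $2^{<\lambda}$ traces.*
2. *If $\mu$ is regular and $2^{<\lambda}<\mu\le2^\lambda$, then some $M$-cardinal $\pi\in(\delta,(2^\delta)^M]$ has cofinality $\mu$.*

*Proof.* (1) Let $Z\subseteq\mathcal P(\sigma)^M$ be small. The set of ordinals $\min(y\mathbin\triangle y')$, for distinct $y,y'\in Z$, is a small subset of $\eta$. It is therefore contained in $j(i)$ for some $i<\lambda$. Now $t(A)\cap j(i)$ is determined by $A\cap i$. So $A\mapsto A\cap i$ is injective on $\{A:t(A)\in Z\}$.

(2) Let $\pi$ be the least $M$-cardinality of a set $Z\in M$ containing at least $\mu$ traces. Then $\pi\le(2^\delta)^M$, and $\pi\ge\delta$ by (1).

Enumerate such a $Z$ in $M$ in order type $\pi$, and let $E\subseteq\pi$ be the set of indices of traces. Then $|E|\ge\mu$. By minimality, $|E\cap\xi|<\mu$ for every $\xi<\pi$. Thus $E$ is cofinal in $\pi$ and has order type $\mu$. So $\operatorname{cf}\pi=\mu>\lambda$, which also shows $\pi\ne\delta$. ∎

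**Proof of Theorem B(2).** Suppose $M\models2^\delta=\delta^{+\gamma}$. Put $\mu=\max(2^{<\lambda},\lambda^{+\gamma})^+$. If $\mu\le2^\lambda$, Lemma 4.1 gives an $M$-cardinal in $(\delta,(\delta^{+\gamma})^M]$ of cofinality $\mu$. This contradicts Corollary 3.2.

For the second assertion, identify $\delta$ with $\sigma$ in $M$. Given $g:\sigma\to\sigma$ in $M$, define $g^*:\lambda\to\lambda$ by
$$g^*(k)=\min\{i:j(i)\ge g(j(k))\}.$$
This operation preserves eventual domination.

It is also onto. Given $f:\lambda\to\lambda$, the function $j(f)$ maps $\eta$ into $\eta$, because $\lambda$ is regular. Then $g(x)=\min(\sigma\setminus j(f)(x))$ satisfies $g^*=f$. Hence the image of a dominating family of $M$ is dominating in $V$.

It now suffices to prove the following by induction on $\gamma$. If $\mathcal D\in M$ is a family of functions $\sigma\to\sigma$ with $|\mathcal D|^M\le(\delta^{+\gamma})^M$, then there is a family of at most $\lambda^{+\gamma}$ functions such that each $g^*$, for $g\in\mathcal D$, is eventually dominated by one of them.

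For $\gamma=0$, a single function of $M$ eventually dominates all of $\mathcal D$. For $\gamma>0$, Corollary 3.2 shows that $\mathcal D$ is a union of at most $\lambda^{+\gamma}$ sets in $M$, each of $M$-cardinality less than $(\delta^{+\gamma})^M$. Apply the induction hypothesis to each. ∎

**Proof of Corollary C.** Part (1) follows from §2.4 and Theorem B(2).

For (2), use the ultrapower by the given ultrafilter. Uniformity gives $\delta\le\eta\le s<j(\lambda)$, so $M\models2^\delta\le\delta^{+n}$. Also $2^{<\lambda}\le\lambda^{+n}$. Apply Theorem B(2). ∎

**Proof of Theorem A(1).** The hypothesis implies $\beta\ge2$. Suppose $\lambda\ge\kappa$ is least with $2^\lambda\ge\lambda^{+\beta}$, and take $j$ as in §2.4.

*Case 1: $\lambda$ is regular.* If $\lambda$ is a successor cardinal, then $2^{<\lambda}<\lambda^{+\beta}$ by minimality. If it is a limit cardinal, then $\alpha^{+\beta}<\lambda$ for all $\alpha<\lambda$, so $2^{<\lambda}=\lambda$.

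By (2.2), $M\models2^{\delta_\lambda}=\delta_\lambda^{+\gamma}$ for some $\gamma<\beta$. Theorem B(2) gives $2^\lambda<\lambda^{+\beta}$, a contradiction.

*Case 2: $\lambda$ is singular.* By (S1) and minimality, the power function is not eventually constant below $\lambda$, and $2^\lambda=(2^{<\lambda})^+$. Write $2^{<\lambda}=\lambda^{+\varepsilon}$. Then $\varepsilon\le\beta\le\varepsilon+1$. Since $2^{<\lambda}$ is a limit cardinal and $\beta\ge2$, the ordinal $\varepsilon$ is a nonzero limit. Hence
$$\theta:=\operatorname{cf}\lambda=\operatorname{cf}\varepsilon<\kappa.$$
Put $\delta=\delta_\lambda$.

*Claim. For each $\gamma<\varepsilon$, some $M$-cardinal in $[\delta,(2^\delta)^M]$ has cofinality greater than $\lambda^{+\gamma}$.*

Take any cardinal $\alpha'\in[\kappa,\lambda)$ with $2^{\alpha'}\ge\lambda^{+\gamma}$. Put $\mu=(2^{\alpha'})^{++}$, and let $\alpha$ be least with $2^\alpha\ge\mu$. Then $\alpha'<\alpha<\lambda$ and $2^{<\alpha}<\mu$. Since $\mu$ is a double successor, (S1) shows that $\alpha$ is regular.

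We can therefore choose an increasing sequence $\langle\alpha_i:i<\theta\rangle$ of regular cardinals above $\kappa$, cofinal in $\lambda$, and regular cardinals $\mu_i>\lambda^{+\gamma}$, such that
$$2^{<\alpha_i}<\mu_i\le2^{\alpha_i}.$$
Lemma 4.1 gives $M$-cardinals $\pi_i\in(\delta_{\alpha_i},(2^{\delta_{\alpha_i}})^M]$ with $\operatorname{cf}\pi_i=\mu_i$. By the hypothesis in $M$, we have $\pi_i=(\delta_{\alpha_i}^{+\varepsilon_i})^M$ with $0<\varepsilon_i<\beta$. As $\operatorname{cf}\pi_i>\kappa$, the ordinal $\varepsilon_i$ is a successor. So $\pi_i$ is $M$-regular.

If some $\pi_i\ge\delta$, the claim holds. Otherwise, let $D$ be an ultrafilter on $\theta$ containing all final segments. Since $\theta<\kappa$, the linear order $L=\prod_{i<\theta}\pi_i/D$ is the same in $M$ and $V$. Let $\rho$ be its cofinality in $M$. Then:

* $\rho\le(\delta^\theta)^M\le(2^\delta)^M$.
* $\rho\ge\delta$. Indeed, the $\pi_i$ are $M$-regular and converge to $\delta$. So in $M$, any family of fewer than $\delta$ functions is strictly bounded on a final segment of $\theta$.
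* $\operatorname{cf}\rho>\lambda^{+\gamma}$. Indeed, in $V$ any $\lambda^{+\gamma}$ functions are strictly bounded at every coordinate.

This proves the claim.

By the claim and Corollary 3.2, $M\models2^\delta\ge\delta^{+\varepsilon}$. Since $\operatorname{cf}\varepsilon<\kappa\le\delta$, König's theorem makes this inequality strict. As $\varepsilon$ is infinite,
$$M\models\ 2^{\delta^+}\ge\delta^{+(\varepsilon+1)}=(\delta^+)^{+(\varepsilon+1)}\ge(\delta^+)^{+\beta}.$$
But $(\delta^+)^M$ is an $M$-regular cardinal in $[\kappa,j(\kappa))$, by (2.2). This contradicts the hypothesis in $M$. ∎

## 5. A covering theorem

We return to an arbitrary well-founded ultrapower and a fixed regular $\lambda$. The next lemma lets $M$ recover the points $j(k)$ from suitable regular cardinals $\rho_k$. It is the main step toward the larger bounds.

**Lemma 5.1.** *For $k<\lambda$, let $\rho_k>\delta$ be $M$-regular and let $D_k\subseteq\rho_k$ be cofinal. Suppose that for each $k<\lambda$ the set*
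$$B_k=\rho_k\cap\bigcup\Big\{\operatorname{ran}\hat z: z\in\prod_{i<k}D_i\Big\}$$
*is bounded in $\rho_k$. Then no small set contains all the $\rho_k$.*

*Proof.* Let $W\in M$ contain all the $\rho_k$. We may assume that $W$ consists of $M$-regular cardinals above $\delta$.

Put $b_k=\sup B_k<\rho_k$ and $b=\langle b_k:k<\lambda\rangle$. In $M$, define
$$g(\rho)=\sup(\rho\cap\operatorname{ran}\hat b)+1\qquad(\rho\in W).$$
Since $|\operatorname{ran}\hat b|^M\le\delta$, we have $g(\rho)<\rho$. Also $g(\rho_k)>b_k$.

Now choose $z_k\in D_k$ with $z_k\ge g(\rho_k)$, and let $z=\langle z_k:k<\lambda\rangle$. In $M$, define a partial function on $W$ by
$$\varphi(\rho)=\text{the least }x\in\sigma\text{ such that }g(\rho)\le\hat z(x)<\rho.$$

We check that $\varphi(\rho_k)=j(k)$. The point $x=j(k)$ qualifies, since $\hat z(j(k))=z_k$. Suppose $x\in\sigma\cap j(k)$ and $\hat z(x)<\rho_k$. Then
$$\hat z(x)=\widehat{z\restriction k}(x)\in B_k,$$
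so $\hat z(x)\le b_k<g(\rho_k)$, and $x$ does not qualify.

Thus $\varphi\in M$ maps a subset of $W$ cofinally into $\eta$. Hence $|W|^M\ge\delta$. ∎

Call $\mu$ **$\lambda$-inaccessible** if it is regular, $\mu>\lambda$, and $\nu^{<\lambda}<\mu$ for all $\nu<\mu$.

**Theorem 5.2 (covering).** *Let $\mu$ be $\lambda$-inaccessible. Let $\pi$ be an ordinal such that every $M$-regular cardinal in $(\delta,\pi]$ has cofinality less than $\mu$. Then $\pi$ is a union of fewer than $\mu$ small sets.*

*Proof.* We may assume $\pi\ge\delta$.

*Step 1. Let $W\in M$ be a set of $M$-regular cardinals in $(\delta,\pi]$ with $|W|^M\le\delta$. Then there is a family of fewer than $\mu$ small sets whose union is cofinal in every $\rho\in W$.*

By (2.1) and the regularity of $\mu$, we may assume that $W$ is small. Suppose there is no such family. We choose recursively, for $k<\lambda$, a cardinal $\rho_k\in W$ and a cofinal set $D_k\subseteq\rho_k$ with $|D_k|<\mu$.

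At stage $k$, the product $\prod_{i<k}D_i$ has size less than $\mu$, by $\lambda$-inaccessibility. So
$$\Big\{\operatorname{ran}\hat z:z\in\prod_{i<k}D_i\Big\}$$
is a family of fewer than $\mu$ small sets. Its union is therefore bounded in some $\rho_k\in W$. Choose $D_k$ using $\operatorname{cf}\rho_k<\mu$.

The resulting sequence contradicts Lemma 5.1, since $W$ is small.

*Step 2.* In $M$, fix increasing cofinal maps $c(\xi,\cdot):\operatorname{cf}^M(\xi)\to\xi$ for all limit $\xi\le\pi$. For $W\subseteq\pi+1$ in $M$, let $\operatorname{cl}(W)$ be its closure under the partial operations
$$\xi+1\mapsto\xi,\qquad \xi\mapsto\operatorname{cf}^M(\xi),\qquad(\xi,\zeta)\mapsto c(\xi,\zeta).$$
If $|W|^M\le\delta$, then $|\operatorname{cl}(W)|^M\le\delta$.

Using Step 1 and closing off in $\omega$ stages, we obtain a family $\mathcal F$ of fewer than $\mu$ subsets of $\pi+1$ with these properties:

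* Each member of $\mathcal F$ lies in $M$ and has $M$-cardinality at most $\delta$.
* $\delta\cup\{\pi\}\in\mathcal F$.
* If $W,W'\in\mathcal F$, then $\operatorname{cl}(W\cup W')\in\mathcal F$.
* The set $H=\bigcup\mathcal F$ is cofinal in every $M$-regular $\rho\in H$ above $\delta$.

In particular $H$ is closed under the three operations.

We show by induction on $\xi\in H$ that $\xi\subseteq H$. The case $\xi=0$ is trivial, and the successor case follows from closure under predecessors.

Let $\xi\in H$ be a limit ordinal, and put $\rho=\operatorname{cf}^M(\xi)\in H$. Then $H\cap\rho$ is cofinal in $\rho$. This follows from $\delta\subseteq H$ if $\rho\le\delta$, and from the last property above otherwise. Closure under $c$ makes $H\cap\xi$ cofinal in $\xi$. The induction hypothesis now gives $\xi\subseteq H$.

Since $\pi\in H$, we get $\pi\subseteq H$. Apply (2.1) to the members of $\mathcal F$. ∎

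For regular $\mu>\lambda$ define
$$\rho(\mu)=\text{the least $M$-regular }\rho>\delta\text{ with }\operatorname{cf}\rho\ge\mu.$$
This exists, because every regular cardinal is $M$-regular. Theorem 3.1 with $R=\{\lambda\}$ gives
$$\operatorname{cf}\rho(\mu)=\mu.$$
In particular, $\mu\mapsto\rho(\mu)$ is strictly increasing.

**Corollary 5.3.** *Let $\mu$ be $\lambda$-inaccessible. Suppose $X\subseteq Y\in M$, $|X|\ge\mu$, and every small set contains fewer than $\mu$ elements of $X$. Then $|Y|^M\ge\rho(\mu)$.*

*Proof.* Otherwise Theorem 5.2 applies to $\pi=|Y|^M$. Then $Y$ is a union of fewer than $\mu$ small sets. Since $\mu$ is regular, $|X|<\mu$. ∎

**Corollary 5.4.**

1. *If $\mu\le2^\lambda$ is $\lambda$-inaccessible, then $\rho(\mu)\le(2^\delta)^M$.*
2. *A small set contains $\rho(\mu)$ for fewer than $\lambda$ many $\lambda$-inaccessible cardinals $\mu$.*

*Proof.* (1) Apply Corollary 5.3 with $X$ the set of traces and $Y=\mathcal P(\sigma)^M$. Its hypothesis holds by Lemma 4.1(1), since $2^{<\lambda}<\mu$.

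(2) Suppose a small set contains $\rho_k=\rho(\mu_k)$ for an increasing sequence $\langle\mu_k:k<\lambda\rangle$ of $\lambda$-inaccessible cardinals. Choose $D_k$ cofinal in $\rho_k$ of size $\mu_k$. Then
$$\Big|\prod_{i<k}D_i\Big|<\mu_k=\operatorname{cf}\rho_k.$$
Every small set is bounded in $\rho_k$. So the set $B_k$ of Lemma 5.1 is bounded in $\rho_k$ for every $k$, contradicting that lemma. ∎

## 6. Large gaps

**Proof of Theorem B(3).** Under the stated hypothesis, $\chi^{++}$ is $\lambda$-inaccessible for every cardinal $\chi\ge2^{<\lambda}$. So is every weakly inaccessible cardinal above $2^{<\lambda}$.

For a limit cardinal $\nu>2^{<\lambda}$ put
$$X_\nu=\{\rho(\mu):\mu<\nu\text{ is $\lambda$-inaccessible}\},\qquad\tau(\nu)=\sup X_\nu.$$
The map $\tau$ is increasing and continuous. Its values are limit cardinals of $M$ above $\delta$. By Corollary 5.4(1), $\tau(\nu)\le(2^\delta)^M$ whenever $\nu\le2^\lambda$. By Corollary 5.4(2), every small set contains fewer than $\lambda$ elements of $X_\nu$.

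*Fixed points.* Suppose $\nu=\aleph_\nu$. Then $|X_\nu|=\nu$. Let $Y$ be the set of infinite $M$-cardinals below $\tau(\nu)$. Since $X_\nu\subseteq Y$, Corollary 5.3 gives $|Y|^M\ge\rho(\mu)$ for every $\lambda$-inaccessible $\mu<\nu$. Hence $|Y|^M=\tau(\nu)$. So $\tau(\nu)$ is a fixed point of the $\aleph$-function in $M$.

*Weakly inaccessible cardinals.* Suppose $\nu$ is weakly inaccessible. Then $\nu$ is $\lambda$-inaccessible and $|X_\nu|=\nu$. Corollary 5.3, with $\mu=\nu$ and $Y=\tau(\nu)$, gives $\tau(\nu)\ge\rho(\nu)$. The reverse inequality holds because $\rho$ is increasing. So the $M$-limit cardinal $\tau(\nu)=\rho(\nu)$ is $M$-regular.

*Weakly Mahlo cardinals.* Suppose $\nu$ is weakly Mahlo. By the previous paragraph, $\tau(\nu)$ is weakly inaccessible in $M$. Let $E\in M$ be club in $\tau(\nu)$. Since $\tau$ is increasing and continuous, $\tau(\nu')\in E$ for club many limit cardinals $\nu'\in(2^{<\lambda},\nu)$. One such $\nu'$ is weakly inaccessible, so $E$ contains the $M$-regular cardinal $\tau(\nu')$. Thus $\tau(\nu)$ is weakly Mahlo in $M$. ∎

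**Proof of Theorem A(2).** Suppose $\lambda\ge\kappa$ is least with $2^\lambda\ge\aleph_{\lambda^+}$. Then $2^{<\lambda}\le\aleph_\lambda$. If $\lambda$ were singular, (S1) would give $2^\lambda\le\aleph_{\lambda+1}$. So $\lambda$ is regular. Take $j$ as in §2.4.

By (S2), the cardinals $\aleph_{\lambda+\xi+2}$, for $\xi<\lambda^+$, are $\lambda$-inaccessible. They are all below $2^\lambda$. By Corollary 5.4(1), their images under $\rho$ lie in the set $Y$ of $M$-cardinals in $(\delta,(2^\delta)^M]$.

By (2.1) and Corollary 5.4(2), a set in $M$ of $M$-cardinality at most $\delta$ contains at most $\lambda$ of these $\lambda^+$ images. Hence $|Y|^M>\delta$, and so
$$M\models2^\delta\ge\aleph_{\delta^+}.$$
By (2.2), this contradicts the hypothesis in $M$. ∎

**Proof of Theorem A(3) and (4).** Suppose $\kappa\le\lambda_0<\nu\le2^{\lambda_0}$, where $\nu$ is weakly inaccessible, respectively weakly Mahlo. Let $\lambda$ be least with $2^\lambda\ge\nu$. Then $\kappa\le\lambda\le\lambda_0$.

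Since $\nu$ is regular and greater than $\lambda$, we have $2^{<\lambda}<\nu$. Since $\nu$ is a limit cardinal, (S1) shows that $\lambda$ is regular.

Take $j$ as in §2.4. By (S2), Theorem B(3) applies. So in $M$ the interval $(\delta,2^\delta]$ contains a weakly inaccessible, respectively weakly Mahlo, cardinal. By (2.2), this contradicts the hypothesis in $M$. ∎

## 7. What remains open

Let $\kappa$ be strongly compact, and let $\lambda\ge\kappa$ be regular. Suppose $(2^{<\lambda},2^\lambda]$ contains a fixed point of the $\aleph$-function. By Theorem B(3) and §2.4, the interval $(\alpha,2^\alpha]$ then contains a fixed point for unboundedly many regular $\alpha<\kappa$.

This does not prove Theorem A for the function "least fixed point above $\alpha$". That fixed point has cofinality $\omega$, so it could first be reached as $2^{<\lambda}$ for a singular $\lambda$. I do not know whether Theorem A holds for this function.

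The results also leave open the singular analogue of the patterns in [6, 7]: can GCH hold on a stationary and co-stationary subset of a singular cardinal of uncountable cofinality? See [8].
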